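# Coarse assembly for straight finite decomposition complexity

Claude

*Autonomous unpublished manuscript*

**Abstract.** We prove that the coarse assembly map of Bunke and Engel is an equivalence for every space with straight finite decomposition complexity and every strong coarse homology theory with compactly generated target. This covers all spaces with asymptotic property C. For weak finite decomposition complexity, and for finite-dimensional scalable spaces, the target may be arbitrary. Neither transfers nor additivity are assumed. As an application, the integral K-theoretic Novikov conjecture holds for groups with straight finite decomposition complexity and a finite classifying space.

## 1. Introduction

A *space* is a bornological coarse space. For every strong coarse homology theory $E$ with values in a cocomplete stable ∞-category $\mathbf C$, Bunke and Engel [BE] construct a coarse assembly map
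$$\mu_{E,X}\colon E\mathcal O^\infty\mathbf P(X)\longrightarrow \Sigma E(X).$$

We study when it is an equivalence. The relevant conditions on $X$ are finite decomposition complexity (FDC) and weak FDC, due to Guentner, Tessera and Yu [GTY], and straight FDC (sFDC), due to Dranishnikov and Zarichnyi [DZ]. They are recalled in §2.2. For metric spaces one has [GTY, DZ, RR]
$$\text{finite asymptotic dimension}\Rightarrow\text{FDC}\Rightarrow\text{weak FDC}\Rightarrow\text{sFDC}\Leftarrow\text{asymptotic property C}.$$

### Known results

To my knowledge, the best results for general theories are the following.

1. If $X$ has finite asymptotic dimension, then $\mu_{E,X}$ is an equivalence [BE, Thm. 1.3]. The proof builds on work of Wright [Wr].
2. If $X$ has FDC, then $\mu_{E,X}$ is an equivalence, provided that $\mathbf C$ is compactly generated and $E$ is weakly additive and has weak transfers. This is due to Bunke, Engel, Kasprowski and Winges [BEKW1]; see also [BE, Thm. 1.4].
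3. If $X$ is an equicontinuously contractible simplicial complex of bounded geometry with a coarse scaling, then $\mu_{E,X}$ is an equivalence, provided that $\mathbf C$ is complete and $E$ is additive and has transfers [BE, Thm. 1.5].
4. If $X$ has finite homotopical asymptotic dimension and $E$ has weak transfers, then $\mu_{E,X}$ is a phantom equivalence. This is due to Bunke [Bu].

For topological K-theory and bounded geometry, Yu's theorem [Yu] covers all spaces with property A, hence those with sFDC. Its proof is analytic and does not apply to algebraic K-theory, where the corresponding theorems assume FDC [RTY, Ka, BEKW3]. The arXiv version of [GTY] asks whether the bounded isomorphism conjectures hold under weak FDC.

### New results

Call $\mathbf C$ *dualizable* if it is a retract, via colimit-preserving functors, of a compactly generated stable ∞-category.

**Theorem A.** *If $X$ has sFDC, then $\mu_{E,X}$ is an equivalence for every strong coarse homology theory $E$ with compactly generated, or more generally dualizable, target.*

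Let $\mathrm{Yo}^s$ be the universal coarse homology theory. Let $\mathbf{Sp}\mathcal X\langle\mathrm{disc}\rangle$ be the localizing subcategory of its target generated by the discrete spaces.

**Theorem B.** *If $X$ has weak FDC, then $\mathrm{Yo}^s(X)\in\mathbf{Sp}\mathcal X\langle\mathrm{disc}\rangle$, and $\mu_{E,X}$ is an equivalence for every strong coarse homology theory $E$, with arbitrary target.*

By $u$-continuity, it suffices in both theorems that $X_U$ has the stated property for a cofinal set of entourages $U$.

**Theorem C.** *Let $X$ be a metric space and $s\colon X\to X$ a morphism such that $\mathrm{Yo}^s(s)$ is an equivalence. Suppose that the following hold for some $\varepsilon>0$.*

1. *$X$ has a partition into uniformly bounded sets, coloured with finitely many colours, such that points in distinct sets of the same colour are more than $\varepsilon$ apart.*
2. *For every $R$ there is $e$ such that $d(x,y)\le R$ implies $d(s^ex,s^ey)\le\varepsilon$.*

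*Then the conclusions of Theorem B hold. In particular, they hold for every finite-dimensional simplicial complex with a coarse scaling.*

**Corollary D.** *Let $A$ be a ring and $K(A)$ its nonconnective K-theory spectrum.*

1. *Let $X$ be a uniformly locally finite metric space with sFDC, with Rips complexes $P_r(X)$. Assembly identifies $\operatorname{colim}_r H_*^{\mathrm{lf}}(P_r(X);K(A))$ with the coarse algebraic K-homology of $X$.*
2. *If a group $G$ has sFDC and a finite classifying space, then the assembly map $BG_+\wedge K(A)\to K(A[G])$ is split injective.*

Thus Theorem A weakens the geometric hypothesis of result 2 and removes its hypotheses of transfers and additivity. Theorem B contains results 1 and 2, and Theorem C contains result 3. Corollary 4.2 extends result 4 for dualizable targets. Theorem B also answers the question of [GTY] for the assembly maps of strong coarse homology theories.

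I do not treat the L-theory model of [GTY] or its consequences in surgery. I do not decide whether sFDC is strictly weaker than FDC, a question left open in [DZ], nor whether Theorem A holds for arbitrary targets.

### Method

Decomposing many copies of $X$ at growing scales is an idea from [GTY, RTY, BEKW1], and the use of a flasque telescope is inspired by [Wr]. There are three new ingredients.

- Transfers of individual classes exist in every spectrum-valued coarse homology theory (§3).
- A class can be lifted through successive decompositions to the colimit of one finite diagram, before any vanishing is used. This determines all the scales before a chain of decompositions is selected, which is what sFDC requires (§4).
- For a sequence of decompositions with a fixed number of colours, the homology of $X$ is a retract of a colimit built from the homology of the pieces (§5).

## 2. Preliminaries

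### 2.1 Coarse homology theories

Morphisms of spaces are proper controlled maps. A *metric space* is a space whose coarse structure comes from a metric with values in $[0,\infty]$; any compatible bornology is allowed. We write $N_r(A)$ for the set of points at distance at most $r$ from some point of $A$. The ray $\mathbb N=\{0,1,\dots\}$ has its usual metric structures, and $X\otimes\mathbb N$ has the maximum metric.

A *big family* $\mathcal Y$ in $X$ is a nonempty family of subsets closed under subsets, finite unions and thickenings by entourages. For $Z\subseteq X$ put
$$F(\mathcal Y)=\operatorname*{colim}_{Y\in\mathcal Y}F(Y),\qquad F(Z,\mathcal Y)=\operatorname{cofib}\big(F(Z\cap\mathcal Y)\to F(Z)\big).$$

We use the following forms of the axioms for a coarse homology theory $F$ [BE2, Def. 4.22].

- **Invariance.** $F$ inverts coarse equivalences.
- **Excision.** $F(\emptyset)=0$, and $F(Z,\mathcal Y)\simeq F(X,\mathcal Y)$ whenever $X\setminus Z\in\mathcal Y$.
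- **Flasqueness.** $F(X\otimes\mathbb N)=0$.
- **$u$-continuity.** If the coarse structure of $X$ is a directed union of coarse structures $\mathcal C_i$, then $F(X)\simeq\operatorname{colim}_iF(X,\mathcal C_i)$. The bornology is kept fixed.

Call $F$ an *obstruction theory* if it also vanishes on all spaces with the discrete coarse structure. For strong $E$, the fibre $E\mathcal O\mathbf P$ of $\mu_E$ is an obstruction theory [BE, §9 and Prop. 10.1]. So is the composite of $\mathrm{Yo}^s$ with the quotient functor whose kernel is $\mathbf{Sp}\mathcal X\langle\mathrm{disc}\rangle$. Theorems A–C therefore follow from vanishing theorems for obstruction theories.

Call a subset $C\subseteq Z$ *split* if it is a union of coarse components. Excision gives $F(Z)\simeq F(C)\oplus F(Z\setminus C)$. The projection
$$F(Z)\to\operatorname{cofib}\big(F(Z\setminus C)\to F(Z)\big)\simeq F(C)$$
is natural for morphisms that preserve both the split subset and its complement.

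For a nonempty finite set $M$, let $\Lambda_M$ be the poset of its nonempty subsets, ordered by reverse inclusion.

**Lemma 2.1.** *Let $Z=\bigcup_{i\in M}A_i$ be a metric space, and put $A_S^r=\bigcap_{i\in S}N_r(A_i)$. For every coarse homology theory $F$ and big family $\mathcal Y$, the inclusions induce equivalences*
$$\operatorname*{colim}_{r}\operatorname*{colim}_{S\in\Lambda_M}F(A^r_S)\simeq F(Z),\qquad \operatorname*{colim}_{r}\operatorname*{colim}_{S\in\Lambda_M}F(A^r_S,\mathcal Y)\simeq F(Z,\mathcal Y).$$

*Proof.* Let $\mathcal A_1,\dots,\mathcal A_m$ be big families. Put $\mathcal A_S=\bigcap_{i\in S}\mathcal A_i$, and let $\bigvee_i\mathcal A_i$ consist of the finite unions of their members. We claim that
$$\operatorname*{colim}_S F(\mathcal A_S)\simeq F\Big(\bigvee_i\mathcal A_i\Big).$$

For $m=2$, excision gives $F(A,\mathcal A_2)\simeq F(A\cup B,\mathcal A_2)$ for $A\in\mathcal A_1$ and $B\in\mathcal A_2$. Take the colimit over $A$ and $B$.

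For $m>2$, the left side is the pushout of
$$\operatorname*{colim}_{S\not\ni m}F(\mathcal A_S)\leftarrow\operatorname*{colim}_{S\not\ni m}F(\mathcal A_S\cap\mathcal A_m)\to F(\mathcal A_m).$$
Since $\cap$ distributes over $\vee$, the claim follows by induction.

Now let $\mathcal A_i$ be generated by the sets $N_r(A_i)$. The claim gives the first equivalence. Applying it also to the families $\mathcal A_i\cap\mathcal Y$ and taking cofibres gives the second. ∎

Call a morphism $g\colon Z\to Y$ *small* if a single entourage of $Y$ contains $g(C)\times g(C)$ for all coarse components $C$ of $Z$.

**Lemma 2.2.** *Let $g_\lambda\colon Z_\lambda\to Y_\lambda$ be a natural transformation of diagrams of spaces, with each $g_\lambda$ small. For every obstruction theory $F$, the map $\operatorname{colim}F(Z_\lambda)\to\operatorname{colim}F(Y_\lambda)$ is null.*

*Proof.* For a small morphism $g\colon Z\to Y$, define a space $\bar Z$ on the set $Z$ as follows. Its entourages are all subsets of the relation "lying in the same coarse component of $Z$". Its bounded sets are those with bounded image in $Y$. These structures are compatible because $g$ is small.

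Then $g$ factors as $Z\to\bar Z\to Y$, and this factorization is functorial for commutative squares of morphisms. Choosing one point in each component shows that $\bar Z$ is coarsely equivalent to a discrete space. Hence the map in question factors through $\operatorname{colim}F(\bar Z_\lambda)=0$. ∎

### 2.2 Decomposition complexity

We identify a partition of $X$ with its equivalence relation, and call it *bounded* if this relation is an entourage. For partitions $\mathcal P,\mathcal Q$ and an entourage $T$, write
$$\mathcal P\xrightarrow{k,T}\mathcal Q$$
if $\mathcal Q$ refines $\mathcal P$ and there is a colouring $c\colon X\to\{1,\dots,k\}$, constant on members of $\mathcal Q$, such that
$$(x,y)\in\mathcal P\cap T\ \text{ and }\ c(x)=c(y)\quad\Longrightarrow\quad (x,y)\in\mathcal Q.\tag{1}$$
In a metric space, a number $R$ stands for the entourage $\{d\le R\}$.

The space $X$ has **sFDC** if for every sequence of entourages $T_1,T_2,\dots$ there is a finite chain
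$$\{X\}=\mathcal P_0\xrightarrow{2,T_1}\mathcal P_1\xrightarrow{2,T_2}\cdots\xrightarrow{2,T_n}\mathcal P_n\tag{2}$$
with $\mathcal P_n$ bounded. We call $T_1,\dots,T_n$ the *scales* of the chain.

Bounded partitions have *rank* $0$. For an ordinal $\alpha>0$, a partition $\mathcal P$ has rank at most $\alpha$ if there is $k$ such that for every $T$ there is $\mathcal Q$ of rank less than $\alpha$ with $\mathcal P\xrightarrow{k,T}\mathcal Q$. The space $X$ has **weak FDC** if $\{X\}$ has a rank. Requiring $k=2$ throughout defines **FDC**.

These are the usual definitions, since overlapping pieces can be shrunk to form partitions.

**Lemma 2.3.** *If $X$ has sFDC (respectively weak FDC), then its coarse structure is a directed union of metrizable coarse structures with the same property.*

*Proof.* We first define a partial function $\theta$ from finite sequences of entourages to entourages.

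In the straight case, whenever there is a chain (2) with scales $T_1,\dots,T_n$ and bounded last term, fix one and put $\theta(T_1,\dots,T_n)=\mathcal P_n$.

In the weak case, put $\mathcal P(\emptyset)=\{X\}$. If $\mathcal P(T_1,\dots,T_j)$ has positive rank, use the definition of rank to choose, with one value of $k$, a refinement $\mathcal P(T_1,\dots,T_j,T)$ of smaller rank for every $T$. If it has rank $0$, stop, and let $\theta(T_1,\dots,T_j)$ be this partition.

Every countable set of entourages lies in a countable set $\mathcal E$ of entourages that contains the diagonal and is closed under $\theta$, inverses, finite unions and compositions. The subsets of members of $\mathcal E$ form a countably generated coarse structure, which is metrizable [Roe, Thm. 2.55]. The chosen partitions witness the required property for this structure, because it suffices to test scales in $\mathcal E$. These structures are directed and exhaust the original one. ∎

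By $u$-continuity, it therefore suffices to prove Theorems A and B for metric spaces.

## 3. Transfers of classes always exist

For a set $I$, write $I\cdot X=I_{\min,\min}\otimes X$. This space consists of $I$ copies of $X$ at infinite distance from each other, and each bounded set meets only finitely many copies. Let $p_i\colon F(I\cdot X)\to F(X)$ be the projection to the $i$-th copy. For spectrum-valued $F$, write $F_q=\pi_qF$.

**Proposition 3.1.** *Let $F$ be any spectrum-valued coarse homology theory, $X$ a metric space and $I$ a countable set. For every $\xi\in F_q(X)$ there is $\tilde\xi\in F_q(I\cdot X)$ with $p_i\tilde\xi=\xi$ for all $i\in I$.*

*Proof.* Consider the following subspaces of $X\otimes\mathbb N$:
$$A=X\times\bigcup_{j\text{ even}}[j^2,(j+1)^2],\qquad B=X\times\bigcup_{j\text{ odd}}[j^2,(j+1)^2].$$
Their intersection is $D=X\times\{j^2:j\ge1\}$, and $N_r(A)\cap N_r(B)=N_r(D)$. By Lemma 2.1, invariance and flasqueness, the map $F(D)\to F(A)\oplus F(B)$ is an equivalence. Let $\iota\colon X\to A$ be the inclusion at height $0$. Choose $\eta\in F_q(D)$ with image $(\iota_*\xi,0)$.

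Each $Z\in\{A,B,D\}$ is a union of slabs $X\times J$, where the intervals $J$ are separated by gaps tending to infinity. Define $Z_N$ by keeping together all slabs that meet $X\times[0,N^2]$, and putting each other slab at infinite distance from its complement. The coarse structures of the $Z_N$ increase to that of $Z$. The inclusions $D_N\to A_N$ and $D_N\to B_N$ are morphisms.

Homotopy groups commute with filtered colimits. So, by $u$-continuity, there are $N$ and $\eta'\in F_q(D_N)$ whose images are $\iota_*\xi\in F_q(A_N)$ and $0\in F_q(B_N)$.

For $m>N$, project $\eta'$ to the split subset of points of height at most $m^2$. Then push forward along the projection to $X$, which is proper on this subset. Call the result $\sigma_m\in F_q(X)$.

If $m$ is odd, the points of height at most $m^2$ form a split subset of $A_N$, so naturality gives $\sigma_m=\xi$. If $m$ is even, they form a split subset of $B_N$, so $\sigma_m=0$.

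Hence, for odd $m>N+1$, the projection of $\eta'$ to $X\times\{m^2\}$ is $\sigma_m-\sigma_{m-1}=\xi$. Embed $I$ into the set of these $m$. The corresponding slices form a split subspace of $D_N$ isomorphic to $I\cdot X$. Let $\tilde\xi$ be the projection of $\eta'$ to it. ∎

## 4. Straight finite decomposition complexity

**Theorem 4.1.** *Let $F$ be a spectrum-valued obstruction theory, $X$ a metric space and $\xi\in F_q(X)$. There is a sequence of positive integers $R_1<R_2<\cdots$ with the following property. Suppose that*
$$\{X\}=\mathcal P_0\xrightarrow{2,R_1}\mathcal P_1\xrightarrow{2,R_2}\cdots\xrightarrow{2,R_n}\mathcal P_n$$
*is a chain and $f\colon X\to Y$ is a morphism such that $(f\times f)(\mathcal P_n)$ is an entourage. Then $f_*\xi=0$.*

For a metric space $Z$, let $Z\langle r\rangle$ be obtained by making the distance between two points infinite unless they are joined by a finite sequence of steps of length at most $r$ in $Z$. By $u$-continuity,
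$$\operatorname*{colim}_rF(Z\langle r\rangle)\simeq F(Z).\tag{3}$$

*Proof.* **Step 1: collecting the potential counterexamples.** Let $I$ be the set of finite sequences $b$ of positive integers for which there are a chain with scales $b$ and a morphism $f$ as in the statement, but with $f_*\xi\ne0$. For each $b\in I$, fix such a chain $(\mathcal P_j^b)$, colourings $c_j^b\colon X\to\{1,2\}$ witnessing its steps, and such a morphism $f_b\colon X\to Y_b$. We must find an increasing infinite sequence with no initial segment in $I$.

The set $I$ is countable. Put $\tilde X=I\cdot X$, with metric $d$, and choose $\tilde\xi\in F_q(\tilde X)$ by Proposition 3.1. Define $c_j\colon\tilde X\to\{1,2\}$ to be $c^b_j$ on $\{b\}\times X$ if $b$ has length at least $j$, and $1$ on the other copies.

**Step 2: choosing the scales.** For $j=0,1,\dots$ we construct an integer $\rho_j$, a finite poset $\Gamma_j$, metric spaces $(Z_\gamma,d_\gamma)$ for $\gamma\in\Gamma_j$, and maps of sets $h_\gamma\colon Z_\gamma\to\tilde X$. We put $R_j=3\rho_j$ for $j\ge1$. The following will hold.

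- **(a)** $Z_\gamma$ is a subset of $\tilde X$ with the induced bornology, and $d_\gamma$ is obtained from $d$ by making some distances infinite. If $\gamma\le\gamma'$, then $Z_\gamma\subseteq Z_{\gamma'}$ and the inclusion is 1-Lipschitz.
- **(b)** $\tilde\xi$ lies in the image of $\pi_q\operatorname{colim}_{\gamma\in\Gamma_j}F(Z_\gamma)\to F_q(\tilde X)$.
- **(c)** $d(z,h_\gamma z)\le\rho_j$ for all $z\in Z_\gamma$.
- **(d)** If $b\in I$ begins with $(R_1,\dots,R_j)$, then $h_\gamma$ maps each coarse component of $Z_\gamma$ contained in $\{b\}\times X$ into a single member of $\mathcal P^b_j$.

No compatibility between the maps $h_\gamma$ is required.

For $j=0$, take the one-point poset, the space $\tilde X$, the identity map and $\rho_0=0$.

Suppose that stage $j$ is constructed. Let $M=\{1,2\}^{\Gamma_j}$, and define a finite colouring $\kappa\colon\tilde X\to M$ by
$$\kappa(z)(\gamma)=\begin{cases}c_{j+1}(h_\gamma z)&\text{if }z\in Z_\gamma,\\ 1&\text{otherwise.}\end{cases}$$
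Put $\Gamma_{j+1}=\Gamma_j\times\Lambda_M$. For $(\gamma,S)\in\Gamma_{j+1}$ and an integer $r\ge1$, put
$$Z^r_{\gamma,S}=\Big(\bigcap_{a\in S}N_r\big(Z_\gamma\cap\kappa^{-1}(a)\big)\Big)\langle r\rangle.$$
Here the neighbourhoods and the subspace metric are taken in $(Z_\gamma,d_\gamma)$.

The same colouring $\kappa$ is used for every $\gamma$. Therefore these spaces form a diagram in $(\gamma,S,r)$, whose maps are 1-Lipschitz inclusions.

For fixed $\gamma$, combine Lemma 2.1 with (3). The diagonal is cofinal in the two radius parameters, so $\operatorname{colim}_r\operatorname{colim}_SF(Z^r_{\gamma,S})\simeq F(Z_\gamma)$. This equivalence is induced by inclusions, hence is natural in $\gamma$. Thus
$$\operatorname*{colim}_r\ \operatorname*{colim}_{(\gamma,S)\in\Gamma_{j+1}}F(Z^r_{\gamma,S})\simeq\operatorname*{colim}_{\gamma\in\Gamma_j}F(Z_\gamma).$$
A preimage of $\tilde\xi$ in $\pi_q$ of the right side comes from some finite $r$. Fix this $r$, and put
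$$Z_{\gamma,S}=Z^r_{\gamma,S},\qquad \rho_{j+1}=\rho_j+r.$$
Then (a) and (b) hold at stage $j+1$.

For each $(\gamma,S)$ fix one element $a\in S$. For $z\in Z_{\gamma,S}$ choose $w(z)\in Z_\gamma$ with $\kappa(w(z))=a$ and $d_\gamma(z,w(z))\le r$. Put $h_{\gamma,S}(z)=h_\gamma(w(z))$. Then (c) holds.

To check (d), let $b$ begin with $(R_1,\dots,R_{j+1})$. By the definition of $\langle r\rangle$, it suffices to consider points $z,z'\in Z_{\gamma,S}$ in the copy $b$ with $d_\gamma(z,z')\le r$. The points $h_{\gamma,S}(z)$ and $h_{\gamma,S}(z')$ have three properties.

- They lie in the same member of $\mathcal P^b_j$, because $w(z)$ and $w(z')$ lie in the same coarse component of $Z_\gamma$.
- They both have colour $a(\gamma)$ under $c^b_{j+1}$.
- Their distance is at most $2\rho_j+3r\le R_{j+1}$.

By (1), they lie in the same member of $\mathcal P^b_{j+1}$. This completes the construction.

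**Step 3: no initial segment lies in $I$.** Suppose that $b=(R_1,\dots,R_n)\in I$. For $\gamma\in\Gamma_n$, consider the split subset $Z^b_\gamma=Z_\gamma\cap(\{b\}\times X)$ of $Z_\gamma$. By (b) and naturality of the projections, $\xi=p_b\tilde\xi$ lies in the image of
$$\pi_q\operatorname*{colim}_{\gamma\in\Gamma_n}F(Z^b_\gamma)\to F_q(X).$$

By (c) and (d), each coarse component of $Z^b_\gamma$ lies in $N_{\rho_n}(P)$ for some $P\in\mathcal P^b_n$. Since $f_b$ is controlled and sends $\mathcal P_n^b$ to an entourage, the composites $Z^b_\gamma\to X\to Y_b$ are small. Lemma 2.2 gives $(f_b)_*\xi=0$, contradicting the choice of $f_b$. ∎

*Proof of Theorem A.* By Lemma 2.3 we may assume that $X$ is metric. Theorem 4.1 with $f=\mathrm{id}_X$ shows that every spectrum-valued obstruction theory vanishes on $X$.

Choose a conservative colimit-preserving functor $J\colon\mathbf C\to\mathbf D$ with $\mathbf D$ stable and compactly generated. For every compact object $L$ of $\mathbf D$, the mapping spectrum
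$$\operatorname{map}_{\mathbf D}\big(L,JE\mathcal O\mathbf P(-)\big)$$
is an obstruction theory, so it vanishes on $X$. Hence $E\mathcal O\mathbf P(X)=0$. ∎

The same argument gives a homotopical version. The use of split monomorphisms follows [Bu].

**Corollary 4.2.** *Let $X$ be a metric space. Suppose that for every sequence of scales there are a finite chain (2) and a morphism $f\colon X\to Y$ such that $(f\times f)(\mathcal P_n)$ is an entourage and $\mathrm{Yo}^s(f)$ is a split monomorphism. Then the conclusion of Theorem A holds.*

*Proof.* The map $f_*$ is injective for every spectrum-valued coarse homology theory. So Theorem 4.1 again shows that all spectrum-valued obstruction theories vanish on $X$. ∎

Remark 5.4 shows that this covers finite homotopical asymptotic dimension.

## 5. Arbitrary targets

### 5.1 A domination theorem

**Proposition 5.1.** *Let $X$ be a metric space, fix $k$, and suppose that $\{X\}\xrightarrow{k,3n}\mathcal P_n$ for every $n\ge1$. There are a finite poset $\Lambda$, a diagram of metric spaces $Z_{S,t}$ indexed by $\Lambda\times\mathbb N$, and compatible morphisms $g\colon Z_{S,t}\to X$ with the following properties.*

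1. *For every coarse homology theory $F$, the map $\operatorname{colim}_{S,t}F(Z_{S,t})\to F(X)$ has a section.*
2. *$Z_{S,t}$ is a disjoint union of split subsets $Z_{S,t,n}$, for $1\le n\le t+1$. The map $g$ sends each coarse component of $Z_{S,t,n}$ into $N_n(P)$ for some $P\in\mathcal P_n$, and changes distances within that component by at most $t$.*

*Proof.* Let $W=X\otimes\mathbb N$, and let $\mathcal Y$ be the big family generated by the sets $X\times[0,t]$. Projection gives $F(\mathcal Y)\simeq F(X)$. Since $F(W)=0$, the boundary map is an equivalence
$$F(W,\mathcal Y)\xrightarrow{\ \simeq\ }\Sigma F(X).\tag{4}$$

Partition $\mathbb N$ into consecutive intervals $J_1,J_2,\dots$, where $J_n$ has $3n+3$ elements. For $P\in\mathcal P_n$, call $P\times J_n$ a *tile of level $n$*, and call $N_n(P\times J_n)$ its *enlargement*. Colour both by the pair consisting of the colour of $P$ and the parity of $n$. Let $M$ be the set of these $2k$ colours, and put $\Lambda=\Lambda_M$. We claim:

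**(∗)** Points in the enlargements of two distinct tiles of the same colour, of levels $n$ and $n'$, are more than $\max(n,n')$ apart.

If $n=n'$, points of the two tiles are more than $3n$ apart. If $n<n'$, the interval $J_{n'-1}$ lies between $J_n$ and $J_{n'}$, so points of the two tiles are more than $3n'$ apart. Enlarging costs at most $n+n'$. This proves (∗).

Let $A_i$ be the union of the tiles of colour $i$, and $B_i$ the union of their enlargements. For $S\in\Lambda$, put $B_S=\bigcap_{i\in S}B_i$.

**Step 1: the map $\operatorname{colim}_SF(B_S,\mathcal Y)\to F(W,\mathcal Y)$ has a section.** Only tiles of level less than $r$ contribute to $N_r(A_i)\setminus B_i$, so this set belongs to $\mathcal Y$. In the notation of Lemma 2.1, excision therefore gives
$$F(A^r_S\cap B_S,\mathcal Y)\simeq F(A_S^r,\mathcal Y).$$
By that lemma, $\operatorname{colim}_{r,S}F(A^r_S\cap B_S,\mathcal Y)\to F(W,\mathcal Y)$ is an equivalence. It factors through $\operatorname{colim}_SF(B_S,\mathcal Y)$.

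**Step 2: separating the tiles.** Call two points of $B_S$ equivalent if, for every $i\in S$, they lie in the same enlargement of colour $i$. Let $B'_S$ be obtained from $B_S$ by putting distinct equivalence classes at infinite distance. These spaces form a diagram over $\Lambda$. We claim that the natural map
$$F(B'_S,\mathcal Y)\to F(B_S,\mathcal Y)\tag{5}$$
is an equivalence.

Let $L_N\subseteq B_S$ consist of the points lying in some enlargement of level less than $N$ and colour in $S$. This set belongs to $\mathcal Y$ and is a union of equivalence classes. Define $B^N_S$ like $B'_S$, but with $L_N$ treated as a single class.

The spaces $B'_S$ and $B_S^N$ induce the same structure on $B_S\setminus L_N$. So excision gives $F(B'_S,\mathcal Y)\simeq F(B^N_S,\mathcal Y)$.

By (∗), two inequivalent points at distance at most $N$ in $B_S$ both lie in $L_N$. Hence the coarse structures of the $B^N_S$ increase to that of $B_S$. Applying $u$-continuity to $B_S$ and to its subspaces in $\mathcal Y$ shows that (5) is an equivalence.

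**Step 3: taking boundaries.** Put $Z_{S,t}=B'_S\cap(X\times[0,t])$, and let $g$ be the projection to $X$. Naturality of the boundary map gives a commutative square
$$\begin{array}{ccc}
\operatorname{colim}_SF(B'_S,\mathcal Y)&\longrightarrow&\Sigma\operatorname{colim}_{S,t}F(Z_{S,t})\\
\downarrow&&\downarrow\\
F(W,\mathcal Y)&\xrightarrow{\ \simeq\ }&\Sigma F(X)
\end{array}$$
whose lower map is (4). The left map has a section by Steps 1 and 2. Hence so does the right map, which proves assertion 1.

For assertion 2, fix $i\in S$. Let $Z_{S,t,n}$ consist of the points of $Z_{S,t}$ whose enlargement of colour $i$ has level $n$. This subset is split. It is empty for $n>t+1$, because enlargements of level $n\ge2$ lie at height at least $2n$. Each of its coarse components lies in one set $N_n(P)\times[0,t]$, with the metric induced from $W$. ∎

### 5.2 Weak finite decomposition complexity

**Lemma 5.2.** *Let $h\colon Z\to X$ be a map between metric spaces with partitions $\mathcal R$ and $\mathcal P$, respectively. Suppose that distances within members of $\mathcal R$ are finite, and that $h$ changes them by at most a constant $C$. Suppose also that $h$ maps each member of $\mathcal R$ into a member of $\mathcal P$. If $\mathcal P$ has rank at most $\alpha$, then so does $\mathcal R$.*

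*Proof.* If $\mathcal P$ is bounded, so is $\mathcal R$. If $\mathcal P\xrightarrow{k,R+C}\mathcal Q$, pulling back the colouring gives $\mathcal R\xrightarrow{k,R}\mathcal R'$, where $\mathcal R'$ is the common refinement of $\mathcal R$ and $h^{-1}\mathcal Q$. The pair $(\mathcal R',\mathcal Q)$ again satisfies the hypotheses. Now use transfinite induction. ∎

*Proof of Theorem B.* For a metric space $X$, let $\operatorname{rk}X$ be the rank of its partition into coarse components. If $X$ has weak FDC, this rank exists by Lemma 5.2 applied to the identity. Let $F$ be an obstruction theory. We show by induction on $\operatorname{rk}X$ that $F(X)=0$. By Lemma 2.3 this suffices.

If $\operatorname{rk}X=0$, the identity of $X$ is small, so $F(X)=0$ by Lemma 2.2.

If $\operatorname{rk}X=\alpha>0$, there are $k$ and partitions $\mathcal P_n$ of rank less than $\alpha$ with $\{X\}\xrightarrow{k,3n}\mathcal P_n$. Here we use that points at finite distance lie in the same coarse component.

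Apply Proposition 5.1. On each coarse component of $Z_{S,t,n}$, move the values of $g$ by at most $n$ into the corresponding $P\in\mathcal P_n$. The resulting map changes distances within components by at most $t+2n$. By Lemma 5.2, $\operatorname{rk}Z_{S,t,n}<\alpha$. The induction hypothesis gives
$$F(Z_{S,t})\simeq\bigoplus_{n=1}^{t+1}F(Z_{S,t,n})=0.$$
Since $F(X)$ is a retract of the colimit of these objects, it is zero. ∎

### 5.3 Scalable spaces

We need a standard fact about simplicial complexes with the spherical path metric.

**Lemma 5.3.** *For every $D$ there is $\varepsilon>0$ such that each simplicial complex $K$ of dimension at most $D$ has a bounded partition $\mathcal Q$ with $\{K\}\xrightarrow{D+1,\varepsilon}\mathcal Q$.*

*Proof.* Order the barycentric coordinates of a point as $t_1\ge\dots\ge t_{D+1}\ge t_{D+2}=0$. Since $t_1\ge(D+1)^{-1}$, some gap $t_i-t_{i+1}$ is at least $(D+1)^{-2}$. Colour the point by the least such $i$.

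Partition the points of colour $i$ according to the set of $i$ vertices with the largest coordinates. Each piece lies in a star, so the partition is bounded. Barycentric coordinates are uniformly continuous, with a modulus depending only on $D$. Hence sufficiently close points of the same colour lie in the same piece. ∎

*Proof of Theorem C.* By hypothesis 1 there is a bounded partition $\mathcal Q$ with $\{X\}\xrightarrow{k,\varepsilon}\mathcal Q$. Choose $e_n$ by hypothesis 2 for $R=3n$, and put $\mathcal P_n=(s^{e_n})^{-1}\mathcal Q$. Then $\{X\}\xrightarrow{k,3n}\mathcal P_n$, so Proposition 5.1 applies.

Put $e(t)=e_1+\dots+e_{t+1}$. Consider the diagram with $Y_t=X$ and transition maps $s^{e(t+1)-e(t)}\colon Y_t\to Y_{t+1}$. The morphisms
$$s^{e(t)}\circ g\colon Z_{S,t}\to Y_t$$
are natural in $(S,t)$. They are also small: for each of the finitely many $n\le t+1$, the controlled map $s^{e(t)}$ factors through $s^{e_n}$, so it sends the sets $N_n(P)$, for $P\in\mathcal P_n$, to uniformly bounded sets.

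Let $F$ be an obstruction theory. By Lemma 2.2, the composite
$$\operatorname*{colim}_{S,t}F(Z_{S,t})\to F(X)\to\operatorname*{colim}_tF(Y_t)$$
is null. The first map has a section. The second is an equivalence because $F(s)$ is one. Hence $F(X)=0$.

Finally, a coarse scaling in the sense of [BE, §10.3] satisfies hypothesis 2 for every $\varepsilon>0$. It is coarsely homotopic to the identity, so $\mathrm{Yo}^s(s)\simeq\mathrm{id}$ by [BE2, Cor. 4.18]. For a finite-dimensional complex, Lemma 5.3 supplies hypothesis 1. ∎

**Remark 5.4.** Suppose that a metric space $X$ has finite homotopical asymptotic dimension [Bu]. Then there are morphisms $\phi_n\colon X\to K_n$ to complexes of dimension at most some $D$, with $\mathrm{Yo}^s(\phi_n)$ a split monomorphism, such that for each $R$,
$$\sup_{d(x,y)\le R}d(\phi_nx,\phi_ny)\longrightarrow0.$$
Given scales $(R_j)$, put $R=\max_{j\le D+1}R_j$. Pulling back the partition of Lemma 5.3 along $\phi_n$, for large $n$, gives $\{X\}\xrightarrow{D+1,R}\phi_n^{-1}\mathcal Q$. Splitting off one colour at a time turns this into a chain of $D+1$ two-colour steps. So Corollary 4.2 applies.

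## 6. Algebraic K-theory

*Proof of Corollary D.* Let $E$ be coarse algebraic K-homology with coefficients in the finitely generated free $A$-modules. It is a strong, additive, spectrum-valued coarse homology theory with $E(*)=K(A)$ [BEKW2].

For part 1, the domain of $\mu_{E,X}$ is the colimit of the locally finite homology of the Rips complexes with coefficients in $\Sigma E(*)$. This holds for every such theory and every space of bounded geometry [BE, Prop. 1.7]. Apply Theorem A and desuspend.

Part 2 follows by the standard descent argument of Carlsson and Pedersen [CP], which we recall. Let $Y$ be the universal cover of a finite simplicial model of $BG$. By [BE, Prop. 7.13 and Ex. 7.14], we have $E\mathcal O(Y)\simeq E\mathcal O\mathbf P(G)$. This vanishes by Theorem A, so the cone boundary $E\mathcal O^\infty(Y)\to\Sigma E(Y)$ is an equivalence.

Let $E^G$ be equivariant coarse algebraic K-homology [BEKW2]. Forgetting equivariance gives a commutative square
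$$\begin{array}{ccc}
E^G\mathcal O^\infty(Y)&\longrightarrow&\Sigma E^G(Y)\\
\downarrow&&\downarrow\\
\big(E\mathcal O^\infty(Y)\big)^{hG}&\xrightarrow{\ \simeq\ }&\Sigma E(Y)^{hG}.
\end{array}$$
The upper map is the forget-control map. It is the suspension of the assembly map $BG_+\wedge K(A)\to K(A[G])$; see [HP] and, in the present language, [BEKW2, §§10–11].

The left map is defined for every free cocompact simplicial $G$-complex. Its source and target are homotopy invariant, excisive and invariant under coarsening, because $\mathcal O^\infty$ has these properties [BEKW2, §9]. On the discrete free orbit $G$, additivity identifies the left map with the suspension of the equivalence
$$K(A)\to\Big(\prod_GK(A)\Big)^{hG}.$$
By induction over the finitely many equivariant cells, it is an equivalence for $Y$. Therefore the upper map has a left inverse. ∎

## References

- **[BE]** U. Bunke, A. Engel, *Coarse assembly maps*, arXiv:1706.02164.
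- **[BE2]** U. Bunke, A. Engel, *Homotopy theory with bornological coarse spaces*, Lecture Notes in Math. 2269, Springer, 2020.
- **[BEKW1]** U. Bunke, A. Engel, D. Kasprowski, C. Winges, *Coarse homology theories and finite decomposition complexity*, arXiv:1712.06932.
- **[BEKW2]** U. Bunke, A. Engel, D. Kasprowski, C. Winges, *Equivariant coarse homotopy theory and coarse algebraic K-homology*, arXiv:1710.04935.
- **[BEKW3]** U. Bunke, A. Engel, D. Kasprowski, C. Winges, *Injectivity results for coarse homology theories*, arXiv:1809.11079.
- **[Bu]** U. Bunke, *Finite asymptotic dimension and the coarse assembly map*, arXiv:2412.10746.
- **[CP]** G. Carlsson, E. K. Pedersen, *Controlled algebra and the Novikov conjectures for K- and L-theory*, Topology 34 (1995).
- **[DZ]** A. Dranishnikov, M. Zarichnyi, *Asymptotic dimension, decomposition complexity, and Haver's property C*, Topology Appl. 169 (2014).
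- **[GTY]** E. Guentner, R. Tessera, G. Yu, *A notion of geometric complexity and its application to topological rigidity*, Invent. Math. 189 (2012); arXiv:1008.0884.
- **[HP]** I. Hambleton, E. K. Pedersen, *Identifying assembly maps in K- and L-theory*, Math. Ann. 328 (2004).
- **[Ka]** D. Kasprowski, *On the K-theory of groups with finite decomposition complexity*, Proc. Lond. Math. Soc. 110 (2015).
- **[RR]** D. Ramras, B. Ramsey, *Extending properties to relatively hyperbolic groups*, arXiv:1410.0060.
- **[RTY]** D. Ramras, R. Tessera, G. Yu, *Finite decomposition complexity and the integral Novikov conjecture for higher algebraic K-theory*, J. Reine Angew. Math. 694 (2014).
- **[Roe]** J. Roe, *Lectures on coarse geometry*, University Lecture Series 31, AMS, 2003.
- **[Wr]** N. Wright, *The coarse Baum–Connes conjecture via $C_0$ coarse geometry*, J. Funct. Anal. 220 (2005).
- **[Yu]** G. Yu, *The coarse Baum–Connes conjecture for spaces which admit a uniform embedding into Hilbert space*, Invent. Math. 139 (2000).
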